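\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[High Sobolev norms for the 1d NLS]
{A short proof of the bounds on high Sobolev norms for the 1d periodic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modified energy estimate of Berti, Planchon,
Tzvetkov and Visciglia for the defocusing NLS on the circle. The energy is
defined by one explicit formula and is estimated at fixed time by means of
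two elementary inequalities. The argument is the same for every real
$s\geq2$, and it bounds the growth of the $H^s$ norm by $t^{(s-1)/2}$ with no
$\varepsilon$ loss.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial upper bounds on the Sobolev norms of solutions to Hamiltonian
PDEs go back to Bourgain \cite{B96} and Staffilani \cite{S}. For the
Schr\"odinger equation they have since been obtained by normal forms
\cite{B04,CKO}, by the upside-down $I$-method \cite{So,CKO} and by modified
energies \cite{PTV,BPTV}. This note concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u-|u|^{2p}u=0,\quad (t,x)\in\R\times\T,\\
u(t_0,\cdot)=u_0\in H^s(\T),
\end{cases}
\end{equation}
where $p\geq2$ is an integer. We prove the following form of the main theorem
of Berti, Planchon, Tzvetkov and Visciglia \cite{BPTV}.

\begin{theorem}\label{main}
Let $s\geq2$ be real and set $\theta=\frac{2s-4}{s-1}$. There is an energy
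\[
\E_s:H^s(\T)\longrightarrow\R,\qquad \E_s(u)=\|u\|_{H^s}^2+\F_s(u),
\]
with the following property. For each $R>0$ there is $C=C(s,p,R)$ such that,
if $u\in\mathcal C(\R;H^s(\T))$ solves \eqref{NLS} with
$\|u_0\|_{H^1}\leq R$, then for $|t-t_0|\leq1$
\begin{align}
|\F_s(u(t))|&\leq C\|u_0\|_{H^s}^{\theta},\label{m1}\\
|\E_s(u(t))-\E_s(u_0)|&\leq C\|u_0\|_{H^s}^{\theta}.\label{m2}
\end{align}
\end{theorem}

In \cite{BPTV} the index $s=k$ is an integer, and the exponent in \eqref{m2}
is $\theta+\varepsilon$, with $\varepsilon=0$ allowed when $3\nmid k$.
Remark~\ref{eps} derives that formulation for every $\varepsilon>0$. The proof
in \cite{BPTV} combines four families of differential densities. Their time
derivatives are computed by repeated integration by parts, and their
coefficients are found from linear systems that depend on $k$ modulo $3$. The
remainders are handled by space-time estimates on the solution, which for
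$3\mid k$ involve Bourgain spaces and the $L^6$ Strichartz inequality.

None of these steps is needed here. We take for $\F_s$ the usual normal form
correction, obtained by dividing by the resonance function $\Omega$ wherever
$\Omega\neq0$. Both $\F_s$ and the time derivative of $\E_s$ are then
dominated by a single positive sum with denominator $1+|\Omega|$. The point of
this note is that this sum can be bounded at fixed time without loss, because
$(1+|\omega|)^{-1}$, $\omega\in\Z$, are the Fourier coefficients of a positive
weight for which the $L^4$ inequality of Zygmund still holds.

The other ingredients are known. The correction $\F_s$ is the one used by
Knezevitch \cite{K1,K2}, following Sun and Tzvetkov \cite{ST}, in the study of
quasi-invariant Gaussian measures. Lemma~\ref{symbol} amounts to
\cite[Lemma~4.1]{ST} combined with \cite[Lemma~6.1]{K1} (see also
\cite[Section~2.1]{K2}), and inequalities of this type go back to
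\cite{B04,CKO}. The counting in Lemma~\ref{zyg} is a variant of that behind
the $L^4$ estimates of Zygmund \cite{Zy} and Bourgain \cite{B93}. Both lemmas
are proved in full below.

\medskip

The same argument gives the growth bound.

\begin{theorem}\label{growth}
For $s$, $R$ and $u$ as in Theorem~\ref{main} there is $C=C(s,p,R)$ such that
\begin{equation}\label{gr}
\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s}+C\|u_0\|_{H^1}|t-t_0|^{\frac{s-1}2},
\qquad t\in\R.
\end{equation}
\end{theorem}

The exponent $\frac{s-1}2+\varepsilon$ was obtained in \cite{B04} for $p=2$
and $s>1$, and the exponent $s-1+\varepsilon$ in \cite{CKO} for $p\geq3$. For
all $p\geq 2$ and integer $s$, \cite{BPTV} gives $\frac{s-1}2$ if $3\nmid s$
and $\frac{s-1}2+\varepsilon$ if $3\mid s$. For the cubic equation on $\T^2$,
Chen \cite{C} has announced the removal of the $\varepsilon$ from the bound of
\cite{PTV}, using a lattice estimate and a time average of a modified energy.
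The statements of \cite{BPTV} formally include $k=1$. In that case $\theta$ is
undefined, and the growth bound is just \eqref{H1} below.

\medskip
\noindent{\bf Notations.} The circle $\T=\R/2\pi\Z$ carries the normalized
measure, and $u=\sum_n\hat u(n)e^{inx}$. For $r\geq1$ we set
\[
\|a\|_{h^r}^2=\sum_{n\in\Z}(1+|n|^{2r})|a(n)|^2,\qquad
\|u\|_{H^r}=\|\hat u\|_{h^r},
\]
so that $\|u\|_{H^k}^2=\|u\|_{L^2}^2+\|\partial_x^ku\|_{L^2}^2$ for integer
$k$. We write $d=2p+2$. The constants implicit in $\lesssim$ and $O(\cdot)$
depend only on $p$ and the Sobolev index, while $C$ may also depend on $R$.

\section{Preliminaries on the Cauchy problem}

We use only standard facts. Cauchy--Schwarz gives
$\|a\|_{\ell^1}\lesssim\|a\|_{h^1}$. Together with
$|\sum_j n_j|^r\lesssim\sum_j|n_j|^r$ and Young's convolution inequality, this
yields
\begin{equation}\label{tame}
\big\||u|^{2p}u\big\|_{H^r}\lesssim\|u\|_{H^1}^{2p}\|u\|_{H^r},\qquad r\geq1.
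\end{equation}
It is classical that for $s\geq1$ the problem \eqref{NLS} has a unique
solution in $\mathcal C(\R;H^s)$, and that this solution conserves
$\int|u|^2$ and $\int\big(|\partial_xu|^2+\frac1{p+1}|u|^{2p+2}\big)$; see for
instance \cite{B93}. Since $H^1\subset L^\infty$, it follows that
\begin{equation}\label{H1}
\sup_{t\in\R}\|u(t)\|_{H^1}\leq C\|u_0\|_{H^1}
\qquad\text{if }\|u_0\|_{H^1}\leq R.
\end{equation}

\section{Construction of the energies $\E_s$}

\begin{definition}
Given signs $\sigma\in\{\pm1\}^d$ and $\mathbf n=(n_1,\dots,n_d)\in\Z^d$, set
\[
\Gamma_\sigma=\Big\{\mathbf n:\sum_{j=1}^d\sigma_jn_j=0\Big\},\qquad
\Omega_\sigma=\sum_{j=1}^d\sigma_jn_j^2,\qquad
\Psi_\sigma=\sum_{j=1}^d\sigma_j|n_j|^{2s}.
\]
We drop the subscript when $\sigma_j=(-1)^{j-1}$. With
$U=\hat u(n_1)\overline{\hat u(n_2)}\cdots
\hat u(n_{d-1})\overline{\hat u(n_d)}$, we define
\begin{equation}\label{def}
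\F_s(u)=\frac1{p+1}\sum_{\Gamma,\ \Omega\neq0}\frac{\Psi}{\Omega}\,U,
\qquad \E_s(u)=\|u\|_{H^s}^2+\F_s(u).
\end{equation}
\end{definition}

\begin{proposition}\label{energy}
Let $s\geq2$. For $u\in H^s$ the series in \eqref{def} converges absolutely,
its sum is real, and
\begin{equation}\label{e1}
|\F_s(u)|\lesssim\|u\|_{H^1}^{2p}\|u\|_{H^{s-1}}^2.
\end{equation}
If $u\in\mathcal C(\R;H^s)$ solves \eqref{NLS} with $\|u_0\|_{H^1}\leq R$,
then for all $t\in\R$
\begin{equation}\label{e2}
|\E_s(u(t))-\E_s(u_0)|\leq
C\,\Big|\int_{t_0}^t\|u(\tau)\|_{H^{s-1}}^2\,d\tau\Big|.
\end{equation}
\end{proposition}

\subsection{Two inequalities}

\begin{lemma}\label{symbol}
For any signs $\sigma$, if $\mathbf n\in\Gamma_\sigma$ and
$|n_1|\geq\dots\geq|n_d|$, then $|n_1|\lesssim|n_2|$ and
\[
|\Psi_\sigma|\lesssim|n_1n_2|^{s-1}\big(|\Omega_\sigma|+|n_3n_4|\big).
\]
\end{lemma}

\begin{proof}
The relation $\sum\sigma_jn_j=0$ gives $|n_1|\leq d|n_2|$. We have
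\[
\big|\sigma_1|n_1|^{2s}+\sigma_2|n_2|^{2s}\big|
\leq s|n_1|^{2s-2}\,|\sigma_1n_1^2+\sigma_2n_2^2|,
\]
trivially if $\sigma_1=\sigma_2$ and by the mean value theorem otherwise. The
indices $j\geq3$ contribute $O(n_3^2)$ to $\Omega_\sigma$ and
$O(|n_1|^{2s-2}n_3^2)$ to $\Psi_\sigma$. Hence
$|\Psi_\sigma|\lesssim|n_1n_2|^{s-1}(|\Omega_\sigma|+n_3^2)$, and it remains
to show that
\begin{equation}\label{three}
n_3^2\lesssim|\Omega_\sigma|+|n_3n_4|.
\end{equation}
We may assume $n_3\neq0$. Two of the first three signs agree, so we can write
$\{1,2,3\}=\{j,k,l\}$ with $\sigma_j=\sigma_k$. Then
$n_l=\pm(n_j+n_k)+O(|n_4|)$, and therefore
\[
\sigma_j\Omega_\sigma=n_j^2+n_k^2\pm(n_j+n_k)^2+O(|n_1n_4|).
\]
For either sign, $|n_j^2+n_k^2\pm(n_j+n_k)^2|\geq2|n_jn_k|\geq2|n_2n_3|$. Thus
$|n_2n_3|\lesssim|\Omega_\sigma|+|n_2n_4|$, and multiplying by
$|n_3/n_2|\leq1$ gives \eqref{three}.
\end{proof}

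\begin{lemma}\label{zyg}
For any signs $\sigma$ and any $a_1,\dots,a_d:\Z\to[0,\infty)$,
\[
\sum_{\Gamma_\sigma}\frac{a_1(n_1)\cdots a_d(n_d)}{1+|\Omega_\sigma|}
\lesssim\prod_{j=1}^4\|a_j\|_{\ell^2}\prod_{j=5}^d\|a_j\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take the $a_j$ finitely supported. Let
$P_r(t)=\sum_mr^{|m|}e^{imt}>0$ be the Poisson kernel. The probability measure
$d\mu=P_r(t)\,dr\,dt\,dx$ on $(0,1)\times\T\times\T$ satisfies
\[
\int e^{i(\xi x+\omega t)}\,d\mu=\mathbf 1_{\xi=0}\int_0^1r^{|\omega|}\,dr
=\frac{\mathbf 1_{\xi=0}}{1+|\omega|},\qquad \xi,\omega\in\Z.
\]
So the sum to be estimated equals $\int v_1\cdots v_d\,d\mu$, where
$v_j=\sum_na_j(n)e^{i\sigma_j(nx+n^2t)}$. Since $|v_j|\leq\|a_j\|_{\ell^1}$,
by H\"older's inequality it suffices to prove
$\|v_j\|_{L^4(\mu)}\lesssim\|a_j\|_{\ell^2}$. We drop the index $j$. If
$k+l=m+n$, then $k^2+l^2-m^2-n^2=-2(m-k)(m-l)$. Using
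$2a(k)a(l)a(m)a(n)\leq a(k)^2a(l)^2+a(m)^2a(n)^2$ and the symmetry between
$(k,l)$ and $(m,n)$, we find
\begin{align*}
\int|v|^4\,d\mu&=\sum_{k+l=m+n}\frac{a(k)a(l)a(m)a(n)}{1+|k^2+l^2-m^2-n^2|}\\
&\leq\sum_{k,l}a(k)^2a(l)^2\sum_m\frac1{1+2|m-k||m-l|}.
\end{align*}
The inner sum is at most $2\sum_m(1+m^2)^{-1}$, because
$|m-k||m-l|$ is at least the smaller of $(m-k)^2$ and $(m-l)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

We first show that for every $a:\Z\to[0,\infty)$
\begin{equation}\label{key}
S(a):=\sum_\Gamma\frac{|\Psi|}{1+|\Omega|}\,a(n_1)\cdots a(n_d)
\lesssim\|a\|_{h^1}^{2p}\|a\|_{h^{s-1}}^2.
\end{equation}
Reordering the frequencies by decreasing modulus only permutes the signs. By
Lemma~\ref{symbol}, therefore,
\[
S(a)\lesssim\max_\sigma\sum_{\Gamma_\sigma}|n_1n_2|^{s-1}
\Big(1+\frac{|n_3n_4|}{1+|\Omega_\sigma|}\Big)a(n_1)\cdots a(n_d).
\]
For the first term in the parenthesis, fix $n_3,\dots,n_d$ and apply
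Cauchy--Schwarz in $n_1$. This gives the bound
$\|a\|_{h^{s-1}}^2\|a\|_{\ell^1}^{2p}$. For the second, apply Lemma~\ref{zyg}
with $a_1=a_2=|n|^{s-1}a$, $a_3=a_4=|n|a$ and $a_j=a$ for $j\geq5$. Since
$\|a\|_{\ell^1}\lesssim\|a\|_{h^1}$, we get \eqref{key}. The same reordering
and Cauchy--Schwarz, with $|n_1|^{2s}\lesssim|n_1n_2|^s$, also give
\begin{equation}\label{conv}
\sum_\Gamma\max_j|n_j|^{2s}\,|U|\lesssim\|u\|_{H^1}^{2p}\|u\|_{H^s}^2,
\end{equation}
which is needed only to justify rearrangements.

As $\Omega$ is an integer, $|\Omega|^{-1}\leq2(1+|\Omega|)^{-1}$ when
$\Omega\neq0$. So \eqref{key} with $a=|\hat u|$ gives absolute convergence in
\eqref{def} and the bound \eqref{e1}. Exchanging $n_{2j-1}$ with $n_{2j}$ for
all $j$ preserves $\Psi/\Omega$ and conjugates $U$, so $\F_s$ is real.

Now let $u$ solve \eqref{NLS} and put $f=|u|^{2p}u$, so that
\[
\partial_t\hat u(n)=-in^2\hat u(n)-i\hat f(n).
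\]
Let $Z=\sum_n|n|^{2s}\overline{\hat u(n)}\hat f(n)$. The sum
$\sum_\Gamma|n_j|^{2s}U$ equals $Z$ for even $j$ and $\overline Z$ for odd
$j$. Since the $L^2$ norm is conserved,
\[
\frac d{dt}\|u\|_{H^s}^2=2\operatorname{Im}Z=\frac i{p+1}\sum_\Gamma\Psi\,U.
\]
Moreover $\partial_tU=-i\Omega U-iV$ with $V=\sum_j(-1)^{j-1}U_j$, where $U_j$
is $U$ with $u$ replaced by $f$ in the $j$-th factor. In the derivative of
$\E_s$ the terms $\Psi U$ with $\Omega\neq0$ thus cancel, and we are left with
\begin{equation}\label{id}
\frac d{dt}\E_s(u)=\frac i{p+1}\Big(\sum_{\Gamma,\ \Omega=0}\Psi\,U
-\sum_{\Gamma,\ \Omega\neq0}\frac\Psi\Omega\,V\Big).
\end{equation}
Take $a=|\hat u|+|\hat f|$. Then $|U|$ and $|V|/d$ are at most
$a(n_1)\cdots a(n_d)$, so the right-hand side of \eqref{id} is $O(S(a))$. By
\eqref{tame} and \eqref{H1}, $\|a\|_{h^1}\leq C$ and
$\|a\|_{h^{s-1}}\leq C\|u\|_{H^{s-1}}$. Hence
$S(a)\leq C\|u\|_{H^{s-1}}^2$ by \eqref{key}, and \eqref{e2} follows.

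The identities above are understood in time-integrated form. Each
$\hat u(n)$ is $\mathcal C^1$ in time, and by \eqref{key} and \eqref{conv} all
the series converge absolutely, with bounds that are locally uniform in time.
Fubini's theorem therefore justifies integrating them term by term. \qed

\section{Proof of Theorems \ref{main} and \ref{growth}}

Fix $T>0$ and set
\[
\rho=\|u_0\|_{H^1},\qquad A=\|u_0\|_{H^s},\qquad
M=\sup_{|t-t_0|\leq T}\|u(t)\|_{H^s}<\infty.
\]
Note that $\rho\leq\min(R,A)$, $0\leq\theta<2$ and $2-\theta=\frac2{s-1}$.
Interpolation gives
$\|u\|_{H^{s-1}}^2\lesssim\|u\|_{H^1}^{2-\theta}\|u\|_{H^s}^\theta$. So
Proposition~\ref{energy} and \eqref{H1} imply, for $|t-t_0|\leq T$,
\begin{equation}\label{last}
|\F_s(u(t))|\leq C\rho^{2-\theta}M^\theta,\qquad
|\E_s(u(t))-\E_s(u_0)|\leq CT\rho^{2-\theta}M^\theta.
\end{equation}
Consequently $M^2\leq A^2+C(1+T)\rho^{2-\theta}M^\theta$. Either
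$M^2\leq2A^2$, or $M^{2-\theta}\leq2C(1+T)\rho^{2-\theta}$. In both cases
\[
M\leq CA+C\rho\,T^{\frac{s-1}2},
\]
which is Theorem~\ref{growth}. For $T=1$ we get $M\leq CA$, and then
\eqref{last} gives \eqref{m1} and \eqref{m2}. This proves
Theorem~\ref{main}. \qed

\begin{remark}\label{eps}
The bounds stated in \cite{BPTV} carry an extra $\varepsilon>0$ in the
exponent. This is a weakening except for small times or small data, and those
cases follow as well. In \eqref{gr}, the last term is absorbed by the first
when $|t-t_0|\leq1$.

In \eqref{m2}, the exponent $\theta+\varepsilon$ follows from \eqref{last} if
$\varepsilon\leq2-\theta$, since then $\rho^{2-\theta}\leq CA^\varepsilon$. To
cover every $\varepsilon>0$, use the energy $\widetilde\E_s=\max(\E_s-1,0)$.
It still satisfies \eqref{m2}. It satisfies \eqref{m1} because
\[
\big|\widetilde\E_s(u)-\|u\|_{H^s}^2\big|
\leq|\F_s(u)|+\min(1,\|u\|_{H^s}^2)\leq|\F_s(u)|+\|u\|_{H^s}^\theta.
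\]
For $|t-t_0|\leq1$ we have $\E_s(u(t))\leq CA^2$, so
$\widetilde\E_s(u(t))=0$ when $A\leq c:=C^{-1/2}$. When $A>c$, we have
$A^\theta\leq c^{-\varepsilon}A^{\theta+\varepsilon}$.
\end{remark}

\end{document}
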